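\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Proof}{\noindent{\bf Proof.}\ }
\newcommand{\QED}{\par\hfill$\square$\par}

\begin{document}
\title{Ultimate Motions of a Chaplygin Sleigh on an Inclined Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the large-time behavior of a Chaplygin sleigh moving under gravity on an inclined plane. It has been conjectured that, if the sleigh is unbalanced, almost every motion ends in a uniformly accelerated descent along the fall line. We show that this is false in general, and that the outcome depends on the number $\kappa=a/\sqrt{a^2+I/m}$, where $m$ is the mass, $I$ the central moment of inertia, and $a$ the distance from the blade to the center of mass. If $\kappa\ge\frac12$, the conjecture is true and every motion is unbounded. If $\kappa<\frac12$, there is a motion of periodic height, so that the value $\frac12$ is sharp for the existence of bounded motions. Moreover, given any compact set of initial data with non-zero spin, for all small $\kappa$ none of the corresponding motions descends: the sleigh spins forever between two fixed heights and drifts across the slope. Finally, for all $\kappa$ outside a countable set, we prove that almost every motion is either bounded or a descent of the conjectured type.
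\end{abstract}

\section{Introduction}
Consider a rigid body $\mathcal S$ resting on a plane by two frictionless legs and a blade. The blade may slide along its edge and pivot about its point of contact $Q$, but cannot move sideways. This is the {\em Chaplygin sleigh} \cite{Ch,Ca}, one of the basic examples of nonholonomic mechanics \cite{NF}. We denote by $m$ the mass of $\mathcal S$, by $I$ its central moment of inertia, and by $a$ the distance from $Q$ to the center of mass $C$, measured along the blade, and we set
\begin{equation}\label{kappa}
\kappa:=\frac{a}{\sqrt{a^2+I/m}}\in[0,1).
\end{equation}

Two special cases are classical. Suppose first that the plane is inclined and the sleigh is {\em balanced}, that is, $a=0$. The spin is then constant and, unless it vanishes, $\mathcal S$ does not go down the slope, but travels across it at a periodically varying height. Suppose next that the plane is horizontal and the sleigh is {\em unbalanced}, $a>0$. Then the spin dies out, although the energy is conserved. A generic motion comes from a straight line with $C$ behind the blade, turns by the angle $\pi/\kappa$, and tends to another straight line with $C$ ahead of the blade.

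For an unbalanced sleigh on an inclined plane these two effects compete, and no explicit integration is known. Moshchuk \cite{Msh} studied the problem by averaging. Borisov, Kozlov and Mamaev \cite{BKM} treated it alongside the fall of a rigid body in an ideal fluid; see also \cite{BM}. They determined the asymptotics of straight descents, and found numerically that the regions of initial data with different behavior have fractal boundaries. The picture put forward in those papers is the following, and we shall call it the {\em descent conjecture}:\footnote{The name and the wording are ours.} {\em for almost all initial data, an unbalanced sleigh tends to slide along the fall line with constant acceleration, its center of mass ahead of the blade.}

The conjecture has a simple heuristic basis. While $\mathcal S$ moves forward, its orientation obeys the equation of a pendulum with friction proportional to the speed. The pendulum should therefore settle in the downhill direction, whereupon the speed grows and the friction becomes even stronger. This argument, however, presumes that the sleigh eventually keeps moving forward. In backward motion the friction has the opposite sign, and the argument says nothing about motions in which the two phases alternate forever.

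Later work has addressed the Poisson structure of the equations \cite{BBM1}, and sleighs driven by moving masses \cite{BV}. Absence of mean vertical drift has been proved for a balanced sleigh on a cylinder \cite{BBM2}, and invariant curves have been observed numerically for a sleigh in a potential well \cite{Ku}. To our knowledge, the descent conjecture has not been proved or disproved for any $\kappa>0$.

The purpose of this paper is to settle the conjecture, and to determine exactly which sleighs can stay on the slope forever.

We begin with a classification that holds for all $\kappa$. By an invariance argument we show that a motion is a descent as soon as its speed stops changing sign, and that descents with $C$ behind the blade are negligible. If $1/(2\kappa)$ is not an integer, all remaining motions are bounded; see Theorem \ref{th:class}. The question is thus whether the sleigh can reverse infinitely often.

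We next show that, for $\kappa\ge\frac12$, a first integral of the horizontal problem becomes a discontinuous Lyapunov function on the incline. This excludes infinitely many reversals for all data if $\kappa>\frac12$, and for almost all data if $\kappa=\frac12$. The conjecture is therefore true whenever $I\le 3ma^2$; see Theorem \ref{th:true}. For {\em every} $\kappa<\frac12$, instead, we construct a periodic motion; see Theorem \ref{th:per}.

Our main result, Theorem \ref{th:main}, states that the conjecture is {\em false} for all sufficiently small $\kappa>0$. In fact, every initial state with non-zero spin is trapped forever, once the imbalance is small enough. Since the system is reversible, it is natural to look for invariant curves of a Poincar\'e map. The difficulty is that the averaged system is isochronous, and remains so at second order, so that the usual twist condition fails. We carry the averaging to third order, and find there a non-zero twist.

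We do not give a numerical value to the smallness of $\kappa$. In the intermediate range below $\frac12$ we prove that bounded motions exist, but we do not decide whether they have positive measure.

\section{Notation and Preparatory Results}
We set $M:=(\R/2\pi\mathbb Z)\times\R^2$. When convenient, an angle is replaced by a continuous real lift. A dot denotes the derivative with respect to time, and $\langle\cdot\rangle$ the mean over an angle. Positive constants of no special significance are written $c,c_1,\dots$.

Let $\Phi_t$, $t\in\R$, be a flow on $M$. The {\em limit set} of an orbit is the set, possibly empty, of its accumulation points as $t\to\infty$. It is invariant, and a continuous function that is eventually monotone along the orbit is constant on it. This is the invariance principle \cite{La}.

The following lemma is proved in the Appendix.

\begin{lemma}\label{le:ode}
Let $b,f$ be continuous on $[t_0,\infty)$, with $f$ bounded and $|b(t)|\to\infty$. If $\dot q=-bq+f$ and $q(t)=O(t)$, then $q(t)\to0$ as $t\to\infty$.
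\end{lemma}

We shall also use the invariant curve theorem for reversible maps, due to Moser \cite[Chapter II]{Mo}; see Sevryuk \cite[Theorem 1.1]{Se}. The following special case suffices.

\begin{theorem}\label{th:kam}
For each $r>0$ there is $\varepsilon>0$ with the following property. Let
$$
\Pi(\xi,\eta)=\big(\xi+\eta+f(\xi,\eta),\ \eta+g(\xi,\eta)\big),
$$
where $f,g$ are real for real arguments, $2\pi$-periodic in $\xi$, and holomorphic with $|f|+|g|<\varepsilon$ for $|{\rm Im}\,\xi|<r$, ${\rm dist}(\eta,[0,2\pi])<r$. Suppose that the reflection $(\xi,\eta)\mapsto(-\xi,\eta)$ conjugates $\Pi$ to $\Pi^{-1}$. Then $\Pi$ maps onto itself the graph of a continuous $2\pi$-periodic function of $\xi$ with values in $(0,2\pi)$.
\end{theorem}

\section{Formulation of the Problem and Preliminary Considerations}
Let $(x,y)$ be the coordinates of $Q$, with the $x$-axis pointing down the fall line. Let $\theta$ be the angle from this axis to the vector $C-Q$, which we take parallel to the blade.\footnote{This is no restriction. All points of the line through $Q$ normal to the blade have velocity parallel to the blade, and any of them can serve as $Q$.} Denote by $v$ the velocity of $Q$ in the direction of $C-Q$, by $w$ the angular velocity, and by $g_0>0$ the component of gravity along the plane. The equations of motion are (see, e.g., \cite[\S5]{BBM1})
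$$
\dot v=aw^2+g_0\cos\theta,\qquad (I+ma^2)\dot w=-ma(vw+g_0\sin\theta),\qquad\dot\theta=w.
$$
We take $\ell:=\sqrt{a^2+I/m}$ and $\sqrt{\ell/g_0}$ as units of length and time, and obtain
\begin{equation}\label{sys}
\dot\theta=w,\qquad \dot v=\kappa w^2+\cos\theta,\qquad \dot w=-\kappa(vw+\sin\theta),
\end{equation}
together with $\dot x=v\cos\theta$ and $\dot y=v\sin\theta$. From now on, $0<\kappa<1$.

In terms of $Z:=v+iw$, the last two equations in (\ref{sys}) read
\begin{equation}\label{Z}
\frac{d}{dt}\big(e^{i\kappa\theta}Z\big)=e^{i\kappa\theta}(\cos\theta-i\kappa\sin\theta).
\end{equation}
On a horizontal plane the right-hand side is absent, and this gives the classical integration of that problem. From (\ref{Z}) we get, with $\psi:=\arg Z$ where $Z\ne0$,
\begin{equation}\label{polar}
\big||Z(t)|-|Z(s)|\big|\le|t-s|,\qquad |\dot\psi+\kappa w|\le 1/|Z|.
\end{equation}
In particular, (\ref{sys}) defines a flow $\Phi_t$ on $M$ for all $t\in\R$. Its orbits will be called {\em motions}. The divergence of the vector field is $-\kappa v$.

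The energy $\frac12|Z|^2-x-\kappa\cos\theta$ is conserved. Hence $Z(t)$ is bounded for $t\ge0$ if and only if the height of the sleigh is, and in that case we call the motion {\em bounded}.

We shall need two more quantities,
$$
\mathcal P:=\tfrac12w^2+\kappa(1-\cos\theta),\qquad p:=\kappa v\sin\theta+w\cos\theta.
$$
Direct differentiation gives
\begin{equation}\label{Pp}
\dot{\mathcal P}=-\kappa vw^2,\qquad \dot p=-(1-\kappa^2)w^2\sin\theta.
\end{equation}
The open set
$$
\mathcal T:=\{v>0,\ \mathcal P<\kappa\}
$$
is forward invariant, because there $\dot v\ge\cos\theta>0$ and $\dot{\mathcal P}\le0$. The line $\mathcal L:=\{\theta=\pi,\ w=0\}$ is invariant, and $\dot v=-1$ on it.

Finally, if $(\theta,v,w)$ solves (\ref{sys}), so do its {\em mirror image} $(-\theta,v,-w)$ and its {\em reversal}
\begin{equation}\label{rev}
\big(-\theta(-t),\,-v(-t),\,w(-t)\big).
\end{equation}

\begin{definition}
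A motion is a {\em direct descent} if $(\theta,w,\dot v)\to(0,0,1)$ as $t\to\infty$, and a {\em backward descent} if $(\theta,w,\dot v)\to(\pi,0,-1)$. It is {\em rocking} if $v$ takes both signs at arbitrarily large times. The corresponding sets of initial data are denoted by $\mathcal D$, $\mathcal B$ and $\mathcal R$.
\end{definition}

In both kinds of descent, $x\sim t^2/2$ and $y=o(t^2)$. The descent conjecture asserts that $\mathcal D$ has full Lebesgue measure in $M$.

\section{Large-Time Properties of Motions}
We first consider motions with finitely many reversals.

\begin{proposition}\label{pr:sign}
If $v\ge0$ for all large $t$, the motion is a direct descent. If $v\le0$ for all large $t$, it is a backward descent.
\end{proposition}
\Proof In either case $\mathcal P$ is eventually monotone, by (\ref{Pp}). We claim that the limit set is empty. Otherwise it would contain a motion along which $\mathcal P$ is constant, so that $vw^2\equiv0$, and along which $v\ge0$ on all of $\R$, or $v\le0$ on all of $\R$. If $w\neq0$ on an interval, then $v\equiv0$ there. Thus $\cos\theta=-\kappa w^2$ and $\mathcal P=\kappa+(\frac12+\kappa^2)w^2$. It follows that $w^2$ and $\cos\theta$ are constant on that interval, against $\dot\theta\ne0$. Therefore $w\equiv0$, $\sin\theta\equiv0$ and $\dot v\equiv\pm1$, which is incompatible with the sign condition on $v$. This proves the claim, and so $|Z(t)|\to\infty$.

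Next, $\mathcal P$ has a finite limit. This is clear if $v\ge0$. If $v\le0$, then $\mathcal P$ is non-decreasing. Should it exceed $2\kappa$, we would have $|w|\ge c>0$ from then on. By (\ref{polar}), $\psi$ would be unbounded, which is impossible because ${\rm Re}\,Z\le0$.

Consequently, $w$ and $\dot v$ are bounded, $|v|\to\infty$, and $v=O(t)$. The functions $w$ and $q:=vw+\sin\theta$ satisfy
$$
\dot w=-\kappa vw-\kappa\sin\theta,\qquad \dot q=-\kappa vq+w(\dot v+\cos\theta),
$$
so that both tend to zero by Lemma \ref{le:ode}. Since $\mathcal P$ converges, so does $\cos\theta$. By continuity, the lift of $\theta$ then has a finite limit $\theta_\infty$. Now $\dot\theta=(q-\sin\theta)/v$. If $\sin\theta_\infty\ne0$, then $\dot\theta$ would eventually have a fixed sign and modulus at least $c/t$, a contradiction. Hence $\dot v\to\cos\theta_\infty=\pm1$, and the sign is that of $v$.
\QED

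\begin{proposition}\label{pr:null}
The set $\mathcal D$ is open. The set $\mathcal B$ is a countable union of compact sets of measure zero.
\end{proposition}
\Proof By Proposition \ref{pr:sign}, a motion is a direct descent if and only if it enters $\mathcal T$. This proves the first statement.

For $j\in\mathbb N$, let $\mathcal B_j$ be the compact set of data with $|Z(0)|\le j$ such that $v\le-1$ and $|w|\le1$ for all $t\ge j$. By Proposition \ref{pr:sign}, $\mathcal B=\bigcup_j\mathcal B_j$. Liouville's formula and (\ref{polar}) give, for $t\ge j$,
$$
e^{\kappa(t-j)}\,{\rm vol}(\Phi_j\mathcal B_j)\le{\rm vol}(\Phi_t\mathcal B_j)\le4\pi(j+t).
$$
Letting $t\to\infty$, we find that $\Phi_j\mathcal B_j$, and hence $\mathcal B_j$, has measure zero.
\QED

To study rocking motions, we examine what happens when the sleigh reverses with large spin.

\begin{lemma}\label{le:fast}
Consider the motions with data $(\theta_n,0,\lambda_n)$, where $\theta_n\to\theta_*$ and $\lambda_n\to+\infty$. Suppose that $\theta_+:=\theta_*+\pi/(2\kappa)\ne\pi\pmod{2\pi}$. Then, for all large $n$, we have $v(t)>0$ for every $t>0$.
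\end{lemma}
\Proof We drop the index $n$. On $[0,1]$, (\ref{polar}) gives $|Z|=\lambda+O(1)$ and
$$
|\dot\psi+\kappa|Z|\sin\psi|\le(\lambda-1)^{-1},\qquad\psi(0)=\pi/2.
$$
Thus, for large $\lambda$, we have $|\psi|<\pi/2$ on $(0,1]$, and
$$
\frac{d}{dt}|\psi|\le-\frac{2\kappa}{\pi}(\lambda-1)|\psi|+\frac1{\lambda-1}\quad\mbox{a.e.}
$$
Hence $\psi(1)=O(\lambda^{-2})$. Moreover, $\psi+\kappa\theta$ changes by $O(1/\lambda)$ on $[0,1]$. We deduce that $v>0$ on $(0,1]$, and that
$$
v(1)\to\infty,\qquad w(1)\to0,\qquad\theta(1)\to\theta_+.
$$

If $\theta_+=0\pmod{2\pi}$, the motion is in $\mathcal T$ at time $1$, and we are done. Otherwise $\sin\theta_+\ne0$, so that $|p(1)|\to\infty$. Let $[1,t_1)$ be the largest interval on which $v>1$. On it, by (\ref{Pp}), $\mathcal P\le\mathcal P(1)\le3\kappa$, whence $|w|\le3$ and $\int_1^{t_1}w^2\le3$. Using (\ref{Pp}) again, we obtain
$$
\kappa v\ge|p|-|w|\ge|p(1)|-6>2\quad\mbox{on }[1,t_1).
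$$
Therefore $t_1=\infty$.
\QED

\begin{theorem}\label{th:class}
For every $\kappa\in(0,1)$, $M$ is the disjoint union of $\mathcal D$, $\mathcal B$ and $\mathcal R$, where $\mathcal D$ is open and $\mathcal B$ has measure zero. Along a rocking motion there are times $t_n\to\infty$ such that
\begin{equation}\label{return}
v(t_n)=0,\qquad|w(t_n)|\le\kappa^{-1/2}.
\end{equation}
If $1/(2\kappa)$ is not an integer, there is $R=R(\kappa)$ such that every rocking motion satisfies $|Z(t)|\le R$ for all large $t$. In this case, almost every motion is either bounded or a direct descent.
\end{theorem}
\Proof The first statement follows from Propositions \ref{pr:sign} and \ref{pr:null}. A rocking motion has arbitrarily large times at which $v=0$ and $\dot v\le0$. At such times $\kappa w^2\le-\cos\theta\le1$, which is (\ref{return}).

Suppose now that $1/(2\kappa)\notin\mathbb N$. We first show that there is $\lambda_0$ such that, along any motion, $|w|\le\lambda_0$ at each zero of $v$ that is both preceded and followed by other zeros. If not, after time shifts and mirror reflections we find a sequence of such zeros at $t=0$, with data $(\theta_n,0,\lambda_n)$, $\theta_n\to\theta_*$, $\lambda_n\to+\infty$. Lemma \ref{le:fast}, applied to these motions and to their reversals (\ref{rev}), gives
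$$
\theta_*+\frac{\pi}{2\kappa}=\pi,\qquad-\theta_*+\frac{\pi}{2\kappa}=\pi\pmod{2\pi}.
$$
Adding these relations, we get $\pi/\kappa\in2\pi\mathbb Z$, contrary to the assumption.

Next, there is $T_0$ such that two consecutive zeros of $v$, at both of which $|w|\le\lambda_0$, are at most $T_0$ apart. Otherwise, using (\ref{rev}) if necessary, we find motions with convergent initial data such that $v>0$ on $(0,T_n)$, $v(T_n)=0$ and $T_n\to\infty$. The limit motion has $v\ge0$ on $[0,\infty)$. By Proposition \ref{pr:sign}, it belongs to $\mathcal T$ at some time $t_*$. For large $n$ the approximating motions also belong to $\mathcal T$ at time $t_*<T_n$, which contradicts $v(T_n)=0$.

These two facts and (\ref{polar}) give the stated bound, with $R=\lambda_0+T_0$.
\QED

\section{Validity of the Conjecture for $\kappa\ge\frac12$}
We represent the angle by $\theta\in(-\pi,\pi)$, and set
$$
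N:={\rm Re}\,\big(e^{i\kappa\theta}Z\big)=v\cos\kappa\theta-w\sin\kappa\theta.
$$
This function is discontinuous across $\theta=\pi$. A motion that does not lie on $\mathcal L$ has $w\ne0$ whenever $\theta=\pi$, and so crosses this surface at isolated times only.

\begin{lemma}\label{le:N}
Let $\kappa\ge\frac12$. Along every motion not lying on $\mathcal L$, the function $N$ is non-decreasing. Precisely, its values just after and just before a crossing are
\begin{equation}\label{jump}
N^\pm=v\cos\kappa\pi\pm|w|\sin\kappa\pi,
\end{equation}
while between crossings
$$
\dot N\ge\kappa\sin\frac{\pi}{2\kappa}>0\ \ \mbox{if }\kappa>\tfrac12,\qquad\dot N=\cos^3\frac\theta2\ \ \mbox{if }\kappa=\tfrac12.
$$
\end{lemma}
\Proof At a crossing, $\theta$ jumps from $\pi$ to $-\pi$ if $w>0$, and from $-\pi$ to $\pi$ if $w<0$. This gives (\ref{jump}). Between crossings, (\ref{Z}) yields
$$
\dot N=g(\theta):=\cos\kappa\theta\cos\theta+\kappa\sin\kappa\theta\sin\theta.
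$$
The function $g$ is even, and $g'(\theta)=-(1-\kappa^2)\cos\kappa\theta\sin\theta$. Its minimum on $[0,\pi]$ is therefore attained at $\theta=\pi/(2\kappa)$, and equals $\kappa\sin(\pi/(2\kappa))$. For $\kappa=\frac12$, the double-angle formulas give $g=\cos^3(\theta/2)$.
\QED

At the endpoint $\kappa=\frac12$ the growth of $N$ degenerates. We deal with this case by a variant of the Poincar\'e recurrence argument.

\begin{proposition}\label{pr:half}
If $\kappa=\frac12$, then $\mathcal R$ has measure zero, and no rocking motion is bounded.
\end{proposition}
\Proof Set $\sigma:=\cos(\theta/2)\ge0$, and consider a rocking motion. By (\ref{return}) and Lemma \ref{le:N}, $N$ is bounded above, so that $\int_0^\infty\sigma^3\,dt<\infty$. It follows that $\sigma\equiv0$ along every motion in the limit set, which is thus contained in $\mathcal L$. Since $\mathcal L$ has no non-empty compact invariant subset, the motion is unbounded.

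The states at the times $t_n$ in (\ref{return}) lie in a compact set, and can accumulate only at $(\pi,0,0)$. Hence $N(t)\to0$, and $N\le0$ throughout. By (\ref{jump}), a crossing would give $N^+=|w|>0$, so none occurs. Thus, for all $t\ge0$,
\begin{equation}\label{sigma}
\sigma>0,\qquad N<0,\qquad\dot N=\sigma^3,\qquad2\dot\sigma=N-v\sigma.
\end{equation}

We claim that there is an absolute constant $c_0$ such that $|N(t)|\le c_0\,\sigma(t)$ whenever $|Z(t)|\le3$. Indeed, $|v|\le4$ on $[t,t+1]$, and so $k(s):=\exp(\frac12\int_t^sv)$ takes there its values in $[e^{-2},e^2]$. By (\ref{sigma}), $\frac{d}{ds}(k\sigma)=\frac12kN<0$. Therefore $\sigma\le e^2\sigma(t)$ and $N\le N(t)+e^6\sigma(t)$ on this interval. Either the last bound is non-negative, in which case $|N(t)|\le e^6\sigma(t)$, or else
$$
0<(k\sigma)(t+1)\le\sigma(t)+\tfrac12e^{-2}\big(N(t)+e^6\sigma(t)\big).
$$
The claim follows with $c_0=e^6+2e^2$. By (\ref{return}) and (\ref{polar}), we conclude that every rocking motion belongs, at infinitely many integer times, to
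$$
\mathcal K:=\{|\theta|<\pi,\ |Z|\le3,\ |N|\le c_0\,\sigma\}.
$$

Consider on $\{|\theta|<\pi\}$ the measure $d\mu:=\sigma^{-1}d\theta\,dv\,dw$. For fixed $\theta$, the section of $\mathcal K$ lies in a rectangle of sides $6$ and $2c_0\sigma$, so that $\mu(\mathcal K)<\infty$. By (\ref{sigma}), at points of $\mathcal R$ the Jacobian of $\Phi_t$, $t\ge0$, with respect to $\mu$ is
\begin{equation}\label{jac}
\exp\int_0^t\Big(-\frac v2-\frac{\dot\sigma}{\sigma}\Big)=\exp\int_0^t\frac{|N|}{2\sigma}\ge1.
\end{equation}
For $\delta>0$, define the Borel set
$$
\mathcal A_\delta:=\{z\in\mathcal R:\ N(z)<-\delta\le N(\Phi_1z)\}.
$$
Since $N$ increases, the sets $\Phi_j\mathcal A_\delta$, $j=0,1,\dots$, are pairwise disjoint. From (\ref{jac}) we then obtain
$$
\int_{\mathcal A_\delta}\#\{j\ge0:\Phi_jz\in\mathcal K\}\,d\mu(z)\le\sum_{j\ge0}\mu(\mathcal K\cap\Phi_j\mathcal A_\delta)\le\mu(\mathcal K)<\infty.
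$$
The integrand is identically infinite, and so $\mu(\mathcal A_\delta)=0$. As $N$ is negative and strictly increasing along rocking motions, the sets $\mathcal A_\delta$ with rational $\delta$ cover $\mathcal R$.
\QED

\begin{theorem}\label{th:true}
Let $\kappa\ge\frac12$. Then no motion is bounded, and $\mathcal D$ is an open set of full measure, so that the descent conjecture holds. If $\kappa>\frac12$, every motion is a direct or a backward descent.
\end{theorem}
\Proof Let $\kappa>\frac12$. Motions on $\mathcal L$ are backward descents. Along any other motion $N\to\infty$, by Lemma \ref{le:N}. Since $|N|\le|Z|$, this is incompatible with (\ref{return}), and so $\mathcal R$ is empty. The result now follows from Theorem \ref{th:class} and, for $\kappa=\frac12$, from Proposition \ref{pr:half}.
\QED

\section{Existence of Periodic Motions for $\kappa<\frac12$}
We now show that the restriction on $\kappa$ in the first statement of Theorem \ref{th:true} is necessary. As is usual for reversible systems \cite{De}, we look for an orbit that meets the fixed set of the reversing symmetry twice.

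\begin{theorem}\label{th:per}
For every $\kappa\in(0,\frac12)$ there are $T>0$ and a motion with $w>0$ such that $v$, $w$ and $x$ are $2T$-periodic, and $\theta(t+2T)=\theta(t)+2\pi$. Consequently, bounded motions exist if and only if $\kappa<\frac12$.
\end{theorem}
\Proof Consider the motions with data $(0,0,\lambda)$, $\lambda>0$. Let $\Lambda$ be the set of those $\lambda$ for which there is $T=T(\lambda)$ such that $w>0$ on $[0,T]$ and $\theta(T)=\pi$. By transversality, $\Lambda$ is open, and $V(\lambda):=v(T(\lambda))$ is continuous on it. We shall find a zero of $V$.

Integrating (\ref{Z}), we get
$$
|v-\lambda\sin\kappa\theta|\le t,\qquad|w-\lambda\cos\kappa\theta|\le t.
$$
Since $\kappa<\frac12$, for large $\lambda$ we have $w\ge\lambda\cos\kappa\pi-1>\pi$ as long as $t\le1$ and $\theta\in[0,\pi]$. Therefore $\lambda\in\Lambda$, $T<1$, and $V(\lambda)\ge\lambda\sin\kappa\pi-1>0$. On the other hand, if $\lambda^2<2\kappa$, the motion enters $\mathcal T$ at once, and $\lambda\notin\Lambda$. Hence there is $\lambda_*>0$ such that $(\lambda_*,\infty)\subset\Lambda$ and $\lambda_*\notin\Lambda$.

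We claim that the motion corresponding to $\lambda_*$ satisfies $w>0$ and $\theta<\pi$ for all $t\ge0$. Suppose not, and consider the first time at which one of these inequalities fails. At that time we cannot have $\theta=\pi$ and $w>0$, because $\lambda_*\notin\Lambda$. Nor can we have $\theta=\pi$ and $w=0$, because $\mathcal L$ is invariant. Thus $w=0$ and $\theta\in(0,\pi)$, so that $\dot w<0$. But then $w$ becomes negative before $\theta$ reaches $\pi$ for all $\lambda$ near $\lambda_*$, against $(\lambda_*,\infty)\subset\Lambda$.

Along this motion, therefore, $\theta$ increases to a limit $\theta_\infty\in(0,\pi]$. By (\ref{Z}),
$$
Z(t)/t\to\cos\theta_\infty-i\kappa\sin\theta_\infty.
$$
Since $w>0$, we must have $\theta_\infty=\pi$ and $Z(t)/t\to-1$.

Set $N_*:={\rm Re}\,(e^{i\kappa(\theta-\pi)}Z)$. Again by (\ref{Z}), along any motion
\begin{equation}\label{Nstar}
\dot N_*=\cos\kappa(\pi-\theta)\cos\theta-\kappa\sin\kappa(\pi-\theta)\sin\theta\le0\quad\mbox{if }\theta\in[\tfrac\pi2,\pi].
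\end{equation}
For $\lambda=\lambda_*$ we can choose $t_1$ such that $\theta(t_1)>\pi/2$ and $N_*(t_1)<0$. If $\lambda>\lambda_*$ is close to $\lambda_*$, the same two inequalities hold, and $T(\lambda)>t_1$. From (\ref{Nstar}) we infer $V(\lambda)=N_*(T(\lambda))<0$.

By continuity, $V(\lambda)=0$ for some $\lambda>\lambda_*$. For this motion, (\ref{rev}) and uniqueness show that $\theta$ and $v$ are odd about $t=0$, that $\theta-\pi$ and $v$ are odd about $t=T$, and that $w$ is even about both times. This gives the stated properties of $\theta$, $v$ and $w$. The periodicity of $x$ follows from conservation of energy, and the last assertion from Theorem \ref{th:true}.
\QED

\begin{remark}\rm
The threshold has a simple mechanical meaning. Bounded motions on the incline exist exactly when the turning angle $\pi/\kappa$ on a horizontal plane exceeds one full revolution, that is, when $I>3ma^2$. The slope plays no role. For example, a homogeneous rod carrying a blade parallel to its axis admits bounded motions if and only if the blade lies strictly inside its middle third.
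\end{remark}

\section{Invariant Curves and Main Result}
We now take $\kappa$ small. By mirror symmetry it is enough to consider $w>0$, so that $\theta$ can serve as independent variable. Set
$$
u:=v-\frac{\sin\theta}{w},\qquad z:=(w,u).
$$
From (\ref{sys}) we find $dw/d\theta=-\kappa(u+2w^{-1}\sin\theta)$ and
$$
\frac{du}{d\theta}=\kappa w+\frac{\sin\theta}{w^2}\frac{dw}{d\theta}.
$$
These equations can be written as
\begin{equation}\label{std}
\frac{dz}{d\theta}=\kappa F(z,\theta),\qquad F=F_0+F_1\sin\theta+F_2\cos2\theta,
\end{equation}
where
$$
F_0=(-u,\ w-w^{-3}),\qquad F_1=(-2w^{-1},\ -uw^{-2}),\qquad F_2=(0,\ w^{-3}).
$$
With $J(w,u):=(w,-u)$, reversibility takes the form $F(Jz,-\theta)=-JF(z,\theta)$.

The averaged field $F_0$ is that of the Ermakov--Pinney oscillator \cite{Pi}. It has the first integral
\begin{equation}\label{h}
h:=\tfrac12\big(u^2+w^2+w^{-2}\big)\ge1,
\end{equation}
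whose sublevel sets are compact in $\{w>0\}$. For $h>1$ we define an angle $\varphi$ by
\begin{equation}\label{phi}
w^2=h+\sqrt{h^2-1}\,\cos\varphi,\qquad uw=\sqrt{h^2-1}\,\sin\varphi.
\end{equation}
The pair $(h,\varphi)$ is an analytic system of coordinates, in which $J$ acts by $\varphi\mapsto-\varphi$. Differentiating $\varphi=\arg(w^2-h+iuw)$, we get
\begin{equation}\label{dphi}
(h^2-1)\,d\varphi=-u(h+w^{-2})\,dw+w(h-w^{-2})\,du.
\end{equation}
In particular $d\varphi(F_0)=2$, so that all non-constant orbits of $F_0$ have period $\pi$. We must therefore go beyond this first approximation.

\begin{lemma}\label{le:av}
There are real analytic functions $U_j(\zeta,\theta)$, $j=1,2,3$, which are trigonometric polynomials in $\theta$ and satisfy $U_j(J\zeta,-\theta)=JU_j(\zeta,\theta)$, such that the substitution $z=\zeta+\kappa U_1+\kappa^2U_2+\kappa^3U_3$ transforms {\rm(\ref{std})} into
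$$
\frac{d\zeta}{d\theta}=\kappa F_0(\zeta)+\kappa^3G(\zeta)+O(\kappa^4),
$$
where
\begin{equation}\label{G}
G(w,u)=\Big(-3uw^{-4},\ -2u^2w^{-5}-\tfrac12w^{-3}-\tfrac{25}4w^{-7}\Big).
\end{equation}
For small $\kappa$, the remainder is holomorphic and uniformly $O(\kappa^4)$ in a fixed complex neighborhood of any compact subset of $\{w>0\}$.
\end{lemma}

The computation is given in the Appendix. The next lemma shows that $G$ destroys the isochronism.

\begin{lemma}\label{le:twist}
Let $1<\alpha<\beta$. For small $\kappa$ there are analytic coordinates $(\tilde h,\tilde\varphi)=(h,\varphi)+O(\kappa)$, depending $2\pi$-periodically on $\theta$, in which {\rm(\ref{std})} becomes
\begin{equation}\label{nf}
\frac{d\tilde h}{d\theta}=O(\kappa^4),\qquad\frac{d\tilde\varphi}{d\theta}=2\kappa+\frac{37}{4}\kappa^3\tilde h+O(\kappa^4).
\end{equation}
These relations hold uniformly in a complex neighborhood of $[\alpha,\beta]\times(\R/2\pi\mathbb Z)$ that is independent of $\kappa$. The system {\rm(\ref{nf})} is invariant under $(\theta,\tilde h,\tilde\varphi)\mapsto(-\theta,\tilde h,-\tilde\varphi)$.
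\end{lemma}
\Proof We apply Lemma \ref{le:av}, and continue to denote by $(h,\varphi)$ the coordinates (\ref{h})--(\ref{phi}) of the new variable $\zeta$. Then
$$
\frac{dh}{d\theta}=\kappa^3X(h,\varphi)+O(\kappa^4),\qquad\frac{d\varphi}{d\theta}=2\kappa+\kappa^3Y(h,\varphi)+O(\kappa^4),
$$
where $X:=dh(G)$ is odd in $\varphi$, and $Y:=d\varphi(G)$ is even. Let $\bar Y(h)$ be the mean of $Y$ over $\varphi$. The substitution
$$
\tilde h=h-\frac{\kappa^2}2\int_0^\varphi X\,d\varphi',\qquad\tilde\varphi=\varphi-\frac{\kappa^2}2\int_0^\varphi(Y-\bar Y)\,d\varphi'
$$
is well defined on the cylinder and commutes with $\varphi\mapsto-\varphi$. It leads to (\ref{nf}), with $\bar Y(\tilde h)$ in place of $\frac{37}4\tilde h$.

It remains to compute $\bar Y$. Put $s:=w^{-2}$, so that $u^2=2h-s-s^{-1}$. From (\ref{dphi}) and (\ref{G}),
\begin{align*}
(h^2-1)Y&=u^2s^2(h+5s)-(h-s)\big(\tfrac12s+\tfrac{25}4s^3\big)\\
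&=-\tfrac32hs+\big(2h^2-\tfrac92\big)s^2+\tfrac{11}4hs^3+\tfrac54s^4.
\end{align*}
By (\ref{phi}) and Laplace's integral for the Legendre polynomials, the means over $\varphi$ are
\begin{equation}\label{leg}
\langle s\rangle=1,\quad\langle s^2\rangle=h,\quad\langle s^3\rangle=\tfrac12(3h^2-1),\quad\langle s^4\rangle=\tfrac12(5h^3-3h).
\end{equation}
Hence $(h^2-1)\bar Y=\frac{37}4(h^3-h)$, that is, $\bar Y=\frac{37}4h$.
\QED

\begin{proposition}\label{pr:barrier}
Let $1<\alpha<\beta$. For all sufficiently small $\kappa$, no solution of {\rm(\ref{std})} meets both $\{h\le\alpha\}$ and $\{h\ge\beta\}$.
\end{proposition}
\Proof Let $[\alpha',\beta']$ be the middle third of $[\alpha,\beta]$, and let $n$ be the integer part of $\kappa^{-3}/(\beta'-\alpha')$. Denote by $\Pi$ the map obtained by following (\ref{nf}) from $\theta=0$ to $\theta=2\pi n$. Since $n\kappa^3$ is bounded, $\tilde h$ varies by $O(\kappa)$ over this range, and
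$$
\Pi(\tilde\varphi,\tilde h)=\Big(\tilde\varphi+4\pi n\kappa+\tfrac{37\pi}{2}n\kappa^3\tilde h+O(\kappa),\ \ \tilde h+O(\kappa)\Big).
$$
This formula also holds for complex data in a smaller neighborhood, independent of $\kappa$. Indeed, ${\rm Im}\,\tilde\varphi$ changes by at most $c\,|{\rm Im}\,\tilde h|+O(\kappa)$, so the solution stays in the domain of (\ref{nf}). By periodicity in $\theta$ and the symmetry in Lemma \ref{le:twist}, the reflection $\tilde\varphi\mapsto-\tilde\varphi$ conjugates $\Pi$ to $\Pi^{-1}$.

Set
$$
\xi:=\tilde\varphi,\qquad\eta:=4\pi n\kappa+\tfrac{37\pi}{2}n\kappa^3\tilde h-2\pi j,\qquad j\in\mathbb Z.
$$
As $\tilde h$ ranges over $[\alpha',\beta']$, $\eta$ ranges over an interval whose length tends to $37\pi/2$ as $\kappa\to0$. We can therefore choose $j$ so that this interval contains $[-\pi,3\pi]$. In the coordinates $(\xi,\eta)$, with $\xi$ taken modulo $2\pi$, the map $\Pi$ has the form required in Theorem \ref{th:kam}, with $r$ independent of $\kappa$ and $f,g=O(\kappa)$. Consequently, for small $\kappa$, it has an invariant curve $\Gamma$ that is a graph over $\tilde\varphi$ and lies in $\{\alpha'\le\tilde h\le\beta'\}$.

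The part of the annulus $\{\alpha\le\tilde h\le\beta\}$ below $\Gamma$ is connected. Its image under $\Pi$ does not meet $\Gamma$, because $\Pi$ is injective, and contains points with $\tilde h=\alpha+O(\kappa)$. That image thus lies below $\Gamma$. In the same way, the part above $\Gamma$ is mapped above $\Gamma$.

Suppose now that an arc of a solution crosses the annulus, and sample it at $\theta\in2\pi n\mathbb Z$. Successive samples are related by $\Pi$, and $\tilde h$ varies by $O(\kappa)$ between them. The first and the last sample therefore lie on opposite sides of $\Gamma$, which we have just seen to be impossible.
\QED

We can now prove the main result. The function $h$ is understood to be defined by (\ref{h}) for either sign of $w$.

\begin{theorem}\label{th:main}
Let $h_*>1$ and $\varepsilon\in(0,1)$. There are $\kappa_0>0$ and $c>0$ such that, if $0<\kappa<\kappa_0$, every motion with $w(0)\ne0$ and $h(0)\le h_*$ has the following properties.
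\begin{itemize}
\item[{\rm(a)}] For all $t\in\R$, $w(t)\neq0$ and $|h(t)-h(0)|<\varepsilon$. In particular, $v$, $w$, $1/w$ and $x$ are bounded on $\R$.
\item[{\rm(b)}] The sleigh drifts across the slope: $|\theta(t)|\to\infty$, and
$$
\limsup_{t\to\infty}\Big|\frac{y(t)}{\theta(t)}-\frac12\Big|\le c\,\kappa.
$$
\end{itemize}
The bounded motions thus contain a non-empty open set of initial data, and the descent conjecture is false for all sufficiently small $\kappa>0$.
\end{theorem}
\Proof We may assume $w(0)>0$. Apply Proposition \ref{pr:barrier} to the finitely many intervals
$$
\big[1+\tfrac13j\varepsilon,\ 1+\tfrac13(j+1)\varepsilon\big],\qquad j\ge1,
$$
that are contained in $[1,h_*+1]$. Each subinterval of $[1,h_*+1]$ of length $\varepsilon$ contains one of them. Hence $|h(t)-h(0)|<\varepsilon$ as long as $w>0$. But $\{h\le h_*+1\}$ is a compact subset of $\{w>0\}$, and so $w$ never vanishes. The bound on $x$ follows from conservation of energy. This proves (a), and shows that $\theta\to\infty$.

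To prove (b), we write
$$
\frac{dy}{d\theta}=\frac1{2w^2}+\frac uw\sin\theta-\frac{\cos2\theta}{2w^2},
$$
and integrate over any $\theta$-interval of length $\pi/\kappa$. Since $dz/d\theta=O(\kappa)$, an integration by parts shows that the last two terms contribute $O(1)$. By Lemma \ref{le:av} and Gronwall's inequality, on such an interval $z$ stays within $O(\kappa)$ of a solution of $d\zeta/d\theta=\kappa F_0(\zeta)$, which completes exactly one period. The mean of $w^{-2}$ over that period is $1$, by (\ref{leg}); this is also true at the equilibrium $h=1$. Thus $y$ increases by $\pi/(2\kappa)+O(1)$, with a constant that depends only on $h_*$. Summing over consecutive intervals gives (b).
\QED

\begin{remark}\rm
Every compact subset of $\{w\ne0\}$ is contained in some set $\{h\le h_*\}$. Hence, in any bounded open subset of $M$, the fraction of initial data that lead to a descent tends to zero as $\kappa\to0$. The imbalance nevertheless has an effect of order one. A balanced sleigh drifts by $\pi/w^2$ per revolution. By (b), a slightly unbalanced one drifts in the long run by $\pi+O(\kappa)$ per revolution, whatever its initial spin.
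\end{remark}

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}\setcounter{equation}{0}
\noindent{\bf Proof of Lemma \ref{le:ode}.}
Given $\varepsilon>0$, choose $t_1$ such that $|b|\ge2$ and $|f|\le\varepsilon|b|/2$ on $[t_1,\infty)$. If $b>0$ there, then $\frac{d}{dt}|q|\le-|q|$ whenever $|q|\ge\varepsilon$. Hence $|q|\le\varepsilon$ for all large $t$. If $b<0$, then $\frac{d}{dt}|q|\ge|q|$ whenever $|q|\ge\varepsilon$. Since $q$ cannot grow exponentially, $|q|<\varepsilon$ on $[t_1,\infty)$.
\QED

\medskip\noindent{\bf Proof of Lemma \ref{le:av}.}
We follow the standard scheme of higher-order averaging \cite{SVM}. Let $D$ denote the derivative with respect to $\zeta$, and write the new vector field as $\kappa F_0+\kappa^2G_2+\kappa^3G+O(\kappa^4)$. Comparing powers of $\kappa$, we obtain
\begin{equation}\label{hom}
\begin{aligned}
\partial_\theta U_1&=F-F_0,\\
\partial_\theta U_2&=DF\,U_1-DU_1\,F_0-G_2,\\
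\partial_\theta U_3&=DF\,U_2+\tfrac12D^2F(U_1,U_1)-DU_2\,F_0-DU_1\,G_2-G.
\end{aligned}
\end{equation}
We require each $U_j$ to have zero mean in $\theta$. The system (\ref{hom}) then has a unique solution, with
$$
G_2=\langle DF\,U_1\rangle,\qquad G=\big\langle DF\,U_2+\tfrac12D^2F(U_1,U_1)\big\rangle.
$$
The symmetry of the $U_j$ follows from this uniqueness and the reversibility of $F$. The assertion on the remainder follows from Taylor's formula, since all coefficients are polynomials in $u$, $w$ and $w^{-1}$. It remains to evaluate the two means.

First,
$$
U_1=-F_1\cos\theta+\tfrac12F_2\sin2\theta,
$$
and orthogonality gives $G_2=0$. The right-hand side of the second equation in (\ref{hom}) equals $A\cos\theta+B\sin2\theta$ plus harmonics of orders three and four, where
\begin{align*}
A&=DF_1F_0-DF_0F_1+\tfrac14DF_1F_2-\tfrac12DF_2F_1,\\
B&=\tfrac12\big(DF_0F_2-DF_2F_0-DF_1F_1\big).
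\end{align*}
Thus $U_2=A\sin\theta-\frac12B\cos2\theta$, up to harmonics that do not contribute to $G$. From the expressions of $F_0$, $F_1$ and $F_2$ we find
\begin{align*}
DF_1F_0&=(-2uw^{-2},\ -2u^2w^{-3}-w^{-1}+w^{-5}),&DF_1F_2&=(0,\ -w^{-5}),\\
DF_0F_1&=(uw^{-2},\ -2w^{-1}-6w^{-5}),&DF_2F_1&=(0,\ 6w^{-5}),\\
DF_1F_1&=(-4w^{-3},\ -3uw^{-4}),&DF_0F_2&=(-w^{-3},\ 0),\\
DF_2F_0&=(0,\ 3uw^{-4}).
\end{align*}
Therefore
$$
A=\big(-3uw^{-2},\ w^{-1}+\tfrac{15}4w^{-5}-2u^2w^{-3}\big),\qquad B=\big(\tfrac32w^{-3},\ 0\big).
$$
Taking the mean in the formula for $G$, we get
\begin{equation}\label{Gsum}
\begin{aligned}
G={}&\tfrac12DF_1A-\tfrac14DF_2B+\tfrac14D^2F_0(F_1,F_1)+\tfrac1{16}D^2F_0(F_2,F_2)\\
&-\tfrac18D^2F_1(F_1,F_2)+\tfrac18D^2F_2(F_1,F_1).
\end{aligned}
\end{equation}
The six terms are given by
$$
DF_1A=\big(-6uw^{-4},\ -4u^2w^{-5}-w^{-3}-\tfrac{15}4w^{-7}\big),\qquad DF_2B=\big(0,\ -\tfrac92w^{-7}\big),
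$$
\begin{align*}
D^2F_0(F_1,F_1)&=(0,\ -48w^{-7}),&D^2F_0(F_2,F_2)&=(0,\ 0),\\
D^2F_1(F_1,F_2)&=(0,\ -4w^{-7}),&D^2F_2(F_1,F_1)&=(0,\ 48w^{-7}).
\end{align*}
In (\ref{Gsum}) the coefficient of $w^{-7}$ is thus $-\frac{15}8+\frac98-12+\frac12+6=-\frac{25}4$, and (\ref{G}) follows.
\QED

\begin{thebibliography}{99}
\bibitem{BBM1} Bizyaev, I.A., Borisov, A.V., and Mamaev, I.S., The Hojman Construction and Hamiltonization of Nonholonomic Systems, {\em SIGMA} {\bf 12} 012 (2016)
\bibitem{BBM2} Bizyaev, I.A., Borisov, A.V., and Mamaev, I.S., Dynamics of the Chaplygin Sleigh on a Cylinder, {\em Regul. Chaotic Dyn.} {\bf 21} 136--146 (2016)
\bibitem{BV} Bizyaev, I.A., and Vetchanin, E.V., Climb of the Chaplygin Sleigh on an Inclined Plane under Periodic Controls: Speedup and Uniform Motion, {\em Russ. J. Nonlinear Dyn.} {\bf 20} 463--479 (2024)
\bibitem{BKM} Borisov, A.V., Kozlov, V.V., and Mamaev, I.S., Asymptotic Stability and Associated Problems of Dynamics of Falling Rigid Body, {\em Regul. Chaotic Dyn.} {\bf 12} 531--565 (2007)
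\bibitem{BM} Borisov, A.V., and Mamaev, I.S., The Dynamics of a Chaplygin Sleigh, {\em J. Appl. Math. Mech.} {\bf 73} 156--161 (2009)
\bibitem{Ca} Carath\'eodory, C., Der Schlitten, {\em Z. Angew. Math. Mech.} {\bf 13} 71--76 (1933)
\bibitem{Ch} Chaplygin, S.A., On the Theory of Motion of Nonholonomic Systems. The Reducing-Multiplier Theorem, {\em Mat. Sb.} {\bf 28} 303--314 (1911)
\bibitem{De} Devaney, R.L., Reversible Diffeomorphisms and Flows, {\em Trans. Amer. Math. Soc.} {\bf 218} 89--113 (1976)
\bibitem{Ku} Kuznetsov, S.P., Complex Dynamics in Generalizations of the Chaplygin Sleigh, arXiv:1909.01130 (2019)
\bibitem{La} LaSalle, J.P., {\em The Stability of Dynamical Systems}, SIAM, Philadelphia (1976)
\bibitem{Mo} Moser, J., {\em Stable and Random Motions in Dynamical Systems}, Annals of Mathematics Studies, Vol. 77, Princeton University Press (1973)
\bibitem{Msh} Moshchuk, N.K., On the Motion of Chaplygin's Sledge, {\em J. Appl. Math. Mech.} {\bf 51} 426--430 (1987)
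\bibitem{NF} Neimark, Ju.I., and Fufaev, N.A., {\em Dynamics of Nonholonomic Systems}, American Mathematical Society, Providence (1972)
\bibitem{Pi} Pinney, E., The Nonlinear Differential Equation $y''+p(x)y+cy^{-3}=0$, {\em Proc. Amer. Math. Soc.} {\bf 1} 681 (1950)
\bibitem{SVM} Sanders, J.A., Verhulst, F., and Murdock, J., {\em Averaging Methods in Nonlinear Dynamical Systems}, Second Edition, Springer, New York (2007)
\bibitem{Se} Sevryuk, M.B., {\em Reversible Systems}, Lecture Notes in Mathematics, Vol. 1211, Springer, Berlin (1986)
\end{thebibliography}
\end{document}
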